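# On the Detection Boundary for an Anomalous Vertex in a Snapshot of a Preferential Attachment Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the preferential attachment model of Liang, van der Hofstad and Litvak, in which one vertex attracts extra edges, and ask when this can be detected from a single unlabelled snapshot. For trees we find the detection boundary, with its sharp constant, for early, midway and late anomalies of arbitrary strength. The same boundary governs locating the vertex. For anomalies of fixed strength we solve the detection problem for every number of edges per vertex.

## 1. Introduction and Notations

In the *preferential attachment* (PA) model [2, 9] vertices arrive one at a time and send $m$ edges to earlier vertices, chosen with probability proportional to their degree plus a constant $\delta$. The model produces hubs by itself. A vertex that acquires links by other means, such as spam, can therefore hide among vertices that owe their degree to age and luck.

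Liang, van der Hofstad and Litvak [14] introduced a model for this situation, related to the superstar model of [4]. The vertex that arrives at time $\tau$ receives an additional share of all later edges, governed by a strength $\beta$. In a network of size $n$ the anomaly is *early* if $\tau$ is a power of $n$, *midway* if $\tau$ is proportional to $n$, and *late* if $\tau\sim n$. They raised the problem of detecting it, and in [15] proposed a likelihood ratio test based on the full history, which they studied by simulation. They also observed that detection requires the expected number of extra edges to be large, and that this does not guarantee detection. To our knowledge no sufficient condition, and no better necessary condition, has been proved.

We study the problem when only the final unlabelled graph is observed. This observation scheme is used for changepoints in $\delta$ in [3, 6, 11], where the change affects all later edges. Here a single vertex is affected, and the problem is closer to finding a planted star, which was analysed for Erdős–Rényi graphs in [16, 17]. Neighbourhoods of hubs are used as a model diagnostic in [10].

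For trees ($m=1$) we determine the boundary in all three regimes. Let $K$ be the expected number of extra edges.

- A late anomaly can be detected if $K$ exceeds $\log n/\log(2+\delta)$ by a factor $1+\varepsilon$. Every test is powerless if $K$ falls short by such a factor.
- The same holds for a midway anomaly, with an explicit constant depending on $\tau/n$.
- For an early anomaly the critical order is $K\asymp\sqrt{(n/\tau)^{1/(2+\delta)}\log\tau}$. There is no zero–one threshold, and the optimal power converges to a Gamma distribution function.

All three statements follow from one formula, which also gives the best probability of locating the vertex. For fixed $\beta$, the setting of [14, 15], we find a dichotomy. If $m\ge2$, then the necessary condition of [15] is sufficient, even from the snapshot. If $m=1$, then the anomaly stays invisible for a time of order $\log n$, and the transition has a Gaussian window. We do not determine the boundary when $m\ge 2$ and $\beta\to0$.

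The difficulty lies in the lower bound, since the likelihood of a snapshot is a sum over all histories. We use that the probability of a history depends only on the final degrees, the factorisation behind the sufficiency result of Gao and van der Vaart [7]. It makes the history uniform given the snapshot (see Crane and Xu [5]), so that the sum can be bounded by counting. We combine this with a truncated second moment argument, as is usual for planted problems (see [17]).

Section 2 introduces the model and its likelihood, and Section 3 treats strong anomalies by a simple test. Section 4 reduces the problem to the sizes of the subtrees below a single vertex. Section 5 derives the law of these sizes and proves the main theorem. Section 6 evaluates the boundary in the three regimes, and Section 7 treats fixed $\beta$.

We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\varphi(x)=x\log x-x+1$. Constants $C$ do not depend on $n$, and "whp" means with probability tending to one.

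## 2. The Model and its Likelihood

The graph starts with vertex 1, which carries $m$ loops. Vertex $t\ge2$ arrives with $m$ edges, which are attached successively. Under $P_0$ the $j$-th edge goes to $v<t$ with probability
$$\frac{\deg(v)+\delta}{(t-1)(2m+\delta)+j-1},$$
where $\delta>-m$ is fixed and known. Under $P_1$, for $t>\tau$, the term $\beta(t-1)$ is added to the denominator, and also to the numerator if $v=\tau$. Both $2\le\tau<n$ and $\beta>0$ may depend on $n$. Equivalently, each edge after time $\tau$ is *forced* to go to $\tau$ with probability $\beta(t-1)/\big((t-1)(2m+\delta+\beta)+j-1\big)$, and otherwise follows the rule of $P_0$.

The *snapshot* is the graph at time $n$, with its vertices renamed uniformly at random. Let $\mathrm{TV}_n$ be the total variation distance between its laws under $P_0$ and $P_1$. The smallest sum of error probabilities of a test is $1-\mathrm{TV}_n$. Let $\mathrm{Loc}_n$ be the largest probability, under $P_1$, with which an estimator can point at the vertex $\tau$ in the snapshot. Tests and estimators may use the values of $\tau$ and $\beta$.

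Until Section 7 we take $m=1$, so that the graph is a tree, rooted at the loop. Put
$$\alpha=\frac1{2+\delta},\quad a=1+\delta=\frac{1-\alpha}{\alpha},\quad p=\frac{\beta}{2+\delta+\beta},\quad \Delta=n-\tau,\quad c=\frac\tau n,\quad K=p\Delta .$$
Each step after $\tau$ is forced with probability $p$. The *weight* of a vertex is $\alpha(\deg+\delta)$. The total weight at time $t$ is $t$, and the subtree of a non-root vertex has weight $j-\alpha$ when it has $j$ vertices.

Under $P_0$ a history has probability
$$\frac{\Pi}{(n-1)!},\qquad \Pi=\alpha^{k_1}(a+1)_{k_1}\prod_{v>1}\alpha^{k_v}(a)_{k_v},\tag{1}$$
where $k_v$ is the final number of children of $v$. Thus all histories of a given tree are equally likely. If the children of $\tau$ arrive at times $t_1<\dots<t_k$, then the likelihood ratio of the history is
$$L=(1-p)^{\Delta}\prod_{i=1}^k\Big(1+\frac{p(t_i-1)}{(1-p)w_i}\Big),\qquad w_i=\alpha(a+i-1).\tag{2}$$

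The *profile* of a vertex is $y=(y_j)_{j\ge1}$, where $y_j$ is the number of its children whose subtrees have $j$ vertices. We write $k=\sum y_j$ for the number of children and $N=1+\sum jy_j$ for the size of the subtree. The profile of vertex $\tau$ at time $n$ is denoted by $Y$. Define
$$s_j=\frac{\alpha(1-\alpha)_{j-1}}{j!},\qquad q_N=\frac{1-\alpha}{(N-\alpha)(N+1-\alpha)},\qquad h(N)=\frac{q_N(N-1)!}{(1-\alpha)_{N-1}},$$
$$\pi(y)=h(N)\,(a)_k\prod_j\frac{s_j^{y_j}}{y_j!}.\tag{3}$$
Both $(s_j)$ and $(q_N)$ are probability distributions, $s_1=\alpha$, and $1\ge h(N)\asymp N^{\alpha-2}$.

An *ordinary tree* is grown by the rule of $P_0$ from one vertex of weight $1-\alpha$. At size $N$ the subtrees of the children of its root partition the other $N-1$ vertices. A given partition with profile $y$ has probability
$$\frac{\alpha^k(a)_k\prod_j(1-\alpha)_{j-1}^{y_j}}{(1-\alpha)_{N-1}},$$
which is the Ewens–Pitman formula [18]. There are $(N-1)!/\prod_j(j!^{y_j}y_j!)$ such partitions, so the root has profile $y$ with probability $\pi(y)/q_N$. Hence $\pi$ is the law of the profile in the fringe tree, in the sense of [1].

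Given the partition, the subtrees of the children are independent ordinary trees. This remains true if the root also receives forced edges.

**Lemma 1.** *Let $\mathcal B$ be a set of profiles. Under $P_0$ the expected number of non-root vertices with profile in $\mathcal B$ is at most $n\pi(\mathcal B)$. Under $P_1$ the expected number of such vertices, other than $\tau$ and its ancestors, is at most $2n\pi(\mathcal B)$.*

*Proof.* Given its size, the subtree of such a vertex is an ordinary tree. It therefore suffices to bound the expected number $x_N(t)$ of these vertices with subtree size $N$ at time $t$. With $x_0=0$ and $\rho_t\in\{1,1-p\}$ the probability that the next step is not forced,
$$x_N(t+1)\le x_N(t)+\frac{\rho_t}{t}\big[(N-1-\alpha)x_{N-1}(t)-(N-\alpha)x_N(t)\big]+1_{\{N=1\}}.$$
The coefficient of $x_N(t)$ is nonnegative for $N\le t$, and $x_N(t+1)=0$ for $N>t$. We have $(N-1-\alpha)q_{N-1}-(N-\alpha)q_N=q_N$ for $N\ge2$, and $q_1=1/(2-\alpha)\ge1/2$. Induction gives $x_N(t)\le tq_N$ under $P_0$ and $x_N(t)\le2tq_N$ under $P_1$. ∎

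Flag all non-root vertices with profile in $\mathcal B$. Reject $P_0$ if some vertex is flagged, and point at a deepest flagged vertex. By Lemma 1,
$$\min(\mathrm{TV}_n,\mathrm{Loc}_n)\ge P_1(Y\in\mathcal B)-2n\pi(\mathcal B).\tag{4}$$

## 3. Strong Anomalies

At step $t>\tau$ the expectation of $k+a$ for vertex $\tau$ is multiplied by at most $1+\alpha/(t-1)$ and increased by $p$. The same holds for $N-\alpha$, with factor $1+1/(t-1)$. Since $\sum_{t>\tau}(n/t)^\alpha\le\Delta/(1-\alpha)$, it follows that at time $n$
$$E_1k\le C(c^{-\alpha}+K),\qquad E_1N\le 1+c^{-1}+pn\log(1/c).\tag{5}$$
The critical order of $K$ will be
$$b_n=\log n+\sqrt{c^{-\alpha}\log n}.$$
Above this order it is enough to count the children that are leaves. The resulting test uses neither $\tau$ nor $\beta$.

**Lemma 2.** *If $K/b_n\to\infty$, then $\mathrm{TV}_n\to1$ and $\mathrm{Loc}_n\to1$.*

*Proof.* Let $\mathcal B=\{y: k\le n,\ y_1-\alpha k>\sqrt{k\log n/\alpha}\}$. By (3), the bound $h\le1$ and Hoeffding's inequality,
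$$n\pi(\mathcal B)\le n\sum_{k\le n}\frac{(a)_k}{k!}\,n^{-2/\alpha}=O(n^{-1/\alpha}).$$
Let $X_t$ be the value of $y_1-\alpha k$ for vertex $\tau$ at time $t$. It rises by $1-\alpha$ when $\tau$ gets a child, and falls by 1 when a leaf child of $\tau$ gets a child. Its conditional drift at step $t$ is
$$(1-\alpha)\Big[p+(1-p)\frac{1-\alpha-X_{t-1}}{t-1}\Big].$$
On solving this linear recursion, the contribution of step $t$ to $X_n$ is multiplied by a deterministic factor between $(t-1)/(n-1)$ and 1. Hence $E_1X_n\ge(1-\alpha)K/2$. The process changes at most $2k$ times, by at most 1 each time, so $\operatorname{Var}_1X_n\le2E_1k$. By (5) and the assumption, $E_1k\,\log n=o(K^2)$. Thus $Y\in\mathcal B$ whp, and (4) applies. ∎

## 4. Reduction to the Profile

In this section we assume that, for some $\gamma>0$,
$$\tau\ge n^{\gamma},\qquad K=O(b_n).\tag{6}$$
Then (5) gives $E_1k\le Cc^{-\alpha}\log n$ and $E_1N\le Cc^{-1}\log n$. Consequently, whp under $P_1$,
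$$k\le c^{-\alpha}\log^2n,\qquad \frac1{c\log n}\le N\le\frac{\log^2n}{c}.\tag{7}$$
The lower bound is trivial if $1/c\le\log n$. Otherwise it follows from the Beta representation of the Pólya urn: a colour with initial weight at least $1-\alpha$, out of a total of at most $\tau$, is whp drawn at least $1/(c\log n)$ times in $n/2-\tau$ draws. Forced steps only increase $N$.

To bound $\mathrm{TV}_n$ and $\mathrm{Loc}_n$ from above we reveal more than the snapshot. Let $\sigma=\lfloor\tau/\log^2n\rfloor$, and call the labelled tree at time $\sigma$ the *core*. Deleting its edges from the final tree leaves *clusters* $C_1,\dots,C_\sigma$, rooted at the core vertices. Let $\mathcal O$ consist of the core and the clusters, with the non-core vertices renamed at random.

Let $\theta_i$ be the weight of $i$ at time $\sigma$, so that $\sum\theta_i=\sigma$. Under $P_0$, given the core, the numbers $N_i=|C_i|-1$ are Dirichlet-multinomial with parameters $(\theta_i)$. Given also these numbers, the shapes of the clusters are independent, and the law of the $i$-th depends only on $\theta_i$ and $N_i$.

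The next lemma uses the canonical correlations of this distribution (see [8]).

**Lemma 3.** *Condition on a core with $\max\theta_i\le\sigma/2$. If $Z_i$ is a function of the shape of $C_i$, then $\operatorname{Var}_0\sum Z_i\le3\sum\operatorname{Var}_0Z_i$.*

*Proof.* For $i\ne j$, the $r$-th factorial moment of $N_j$ given $N_i$ is the $r$-th falling power of $n-\sigma-N_i$, times $(\theta_j)_r/(\sigma-\theta_i)_r$. Conditional expectation therefore maps polynomials of degree $r$ in $N_j$ to polynomials of degree $r$ in $N_i$. It multiplies the leading coefficient by $(-1)^r(\theta_j)_r/(\sigma-\theta_i)_r$.

It follows that orthonormal polynomials in $N_i$ and in $N_j$ of different degrees are uncorrelated. Those of equal degree $r\ge1$ have squared correlation
$$\frac{(\theta_i)_r(\theta_j)_r}{(\sigma-\theta_i)_r(\sigma-\theta_j)_r}\le\frac{4\theta_i\theta_j}{\sigma^2}.$$
The covariance of $Z_i$ and $Z_j$ equals that of $E_0[Z_i|N_i]$ and $E_0[Z_j|N_j]$, so their correlation is at most $2\sqrt{\theta_i\theta_j}/\sigma$. By the Cauchy–Schwarz inequality the covariances add up to at most $2\sum\operatorname{Var}_0Z_i$. ∎

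For a non-core vertex $v$ put
$$\ell(v)=E_0\big[L\,1_{\{v\text{ arrived at time }\tau\}}\,\big|\,\mathcal O\big],\qquad L_i=\sum_{v\in C_i\setminus\{i\}}\ell(v).$$
The likelihood ratio of $\mathcal O$ is $\sum L_i$. By (1) the expectation is over a uniform increasing labelling of the non-core vertices. By (2), $L_i$ is therefore a function of the shape of $C_i$.

**Lemma 4.** *Let $v$ be a non-core vertex with profile $y$ and subtree $T$ of size $N\le n/4$. For a non-core proper ancestor $u$ of $v$, let $N_u^\circ$ be the number of vertices in the subtree of $u$ that are not in $T$. Then, for large $n$,*
$$\ell(v)\le C\,\frac{P_1(Y=y)}{n\pi(y)}\Big(\frac1{cN}\Big)^{1-\alpha}e^{2N\sigma/n}\prod_u\Big(1+\frac N{N_u^\circ}\Big).$$

*Proof.* Let $F$ be the forest of non-core vertices, let $F^\circ=F\setminus T$, and let $e(\cdot)$ count increasing labellings. Write $\Pi=\Pi^\circ\Pi_T$ in (1), where $\Pi_T$ collects the factors of the vertices of $T$.

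Under $P_1$, given $N$, the subtree of $\tau$ and the rest of the tree, each recorded in its own order of growth, are independent. After time $\tau$ the rest grows by the ordinary rule, with total weight $r+\alpha$ when it has $r$ vertices. Given its profile, the subtree is distributed as an ordinary tree with that profile. Hence the labellings that give $v$ the label $\tau$ have total $P_1$-probability at most
$$\frac{\Pi^\circ e(F^\circ)}{(\tau-1)!\,(\tau-1+\alpha)_{\Delta-N+1}}\cdot\frac{\Pi_T\,e(T)}{(1-\alpha)_{N-1}}\cdot\frac{q_NP_1(Y=y)}{\pi(y)}.$$
This is an upper bound because we have dropped the requirement that the parent of $v$ arrives before $\tau$. To obtain $\ell(v)$ we divide by $e(F)\Pi/(n-1)!$.

A forest on $r$ vertices has $r!$ divided by the product of its subtree sizes increasing labellings [13]. Thus
$$\frac{e(F^\circ)e(T)}{e(F)}=\frac{N!\,(n-\sigma-N)!}{(n-\sigma)!}\prod_u\Big(1+\frac N{N_u^\circ}\Big).$$
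Apart from $P_1(Y=y)/\pi(y)$ and the product over $u$, the remaining factors combine to
$$Nh(N)\cdot\frac{\Gamma(\tau-1+\alpha)}{\Gamma(\tau)}\cdot\frac{\Gamma(n-N)}{\Gamma(n-N+\alpha)}\cdot\prod_{i=1}^N\frac{n-i}{n-\sigma-i+1}.$$
This is at most $CN^{\alpha-1}\tau^{\alpha-1}n^{-\alpha}e^{2N\sigma/n}$, which gives the assertion. ∎

Let $J$ be the value of $\log\big(P_1(Y=y)/(n\pi(y))\big)$ at $y=Y$, and let $r_n=(\log\log n)^4$.

**Proposition 1.** *Under (6), both $\mathrm{TV}_n$ and $\mathrm{Loc}_n$ lie between $P_1(J>r_n)-o(1)$ and $P_1(J>-r_n)+o(1)$.*

*Proof.* The lower bound is (4) with $\mathcal B=\{y:P_1(Y=y)>e^{r_n}n\pi(y)\}$.

For the upper bound, call a non-core vertex *good* if

(a) its subtree size satisfies (7);

(b) its depth in its cluster is at most $(\log\log n)^2$;

(c) its cluster has at most $c^{-1}\log^4n$ vertices;

(d) $N_u^\circ\ge1/(c\log n)$ for all its non-core proper ancestors $u$.

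We check that $\tau$ is good whp under $P_1$. Property (a) was shown above. For (b), a vertex $t\in(\sigma,\tau)$ is an ancestor of $\tau$ with probability $(1-\alpha)/t$, and these probabilities sum to $O(\log\log n)$. For (d) it suffices to consider the parent of $\tau$. The urn bound used for (7) applies to the tree outside the subtree of $\tau$, which whp reaches size $n/2$.

For (c), note that if $w$ is the weight of a vertex, then the expectation of $w(w+\alpha)$ is multiplied by $1+2\alpha/t$ at step $t+1$. So $E\theta_i^2\le C(\sigma/i)^{2\alpha}$, and by Jensen's inequality $E\sum\theta_i^{1+\varepsilon}\le C\sigma$ for small $\varepsilon>0$. The index $I$ of the cluster of $\tau$ equals $i$ with conditional probability $\theta_i/\sigma$. It follows that whp
$$\max\theta_i\le\sigma/2,\qquad \theta_I\le\log n.$$
Given the core and $I$, exchangeability of the urn shows that the expected weight of $C_I$ at time $\tau$ is $(\theta_I+1)\tau/(\sigma+1)$. As in (5), its expected size at time $n$ is then $O(c^{-1}\log^3n)$ when $\theta_I\le\log n$. This gives (c).

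Let $\ell_*$ be the value of $\ell$ at the vertex $\tau$. If $\tau$ is good and $J\le-r_n$, then Lemma 4 gives
$$\ell_*\le\exp\big(-r_n+O((\log\log n)^3)\big)\le e^{-r_n/2}.$$
An estimator $\hat v$ succeeds with probability $E_0\ell(\hat v)\le e^{-r_n/2}+P_1(\ell_*>e^{-r_n/2})$. This proves the bound on $\mathrm{Loc}_n$.

Subtrees rooted at the same depth are disjoint, so a cluster contains at most $\log^6n$ good vertices. With $\eta=1/\log n$, and since $E_0\sum L_i=1$,
$$P_1\big(L_I>\eta,\ \tau\text{ good},\ J\le-r_n\big)\le e^{-r_n/2}\log^6n\;E_0\sum_i1_{\{L_i>\eta\}}\le e^{-r_n/2}\log^7n\to0.$$
Finally let $Z_i=L_i1_{\{L_i\le\eta\}}$. Given the core, $\sum Z_i$ has $P_0$-mean $P_1(L_I\le\eta\mid\text{core})$. If $\max\theta_i\le\sigma/2$, its variance is at most $3\eta$ by Lemma 3. Therefore
$$\mathrm{TV}_n\le E_0\Big(1-\sum Z_i\Big)^+\le P_1(L_I>\eta)+\sqrt{3\eta}+o(1)\le P_1(J>-r_n)+o(1).\qquad∎$$

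## 5. The Detection Boundary

It remains to evaluate $J$. We rescale time by $n$. For $\xi>0$ and $c<u\le1$ define
$$f(u)=pn\int_c^u\Big(\frac us\Big)^\alpha ds,\qquad \mu_\xi(u)=\alpha\xi c^{-\alpha}u^{\alpha-1}+f'(u),$$
$$P_u(j)=\frac{(1-\alpha)_{j-1}}{(j-1)!}\,u^{1-\alpha}(1-u)^{j-1}.$$
The function $\mu_\xi$ will be the birth intensity of the children of $\tau$, with $\xi$ representing the luck of this vertex. The distribution $P_u$ will be that of the subtree size of a child born at time $u$. Put
$$M_j=\int_c^1\mu_\xi(u)P_u(j)\,du,\qquad M=\sum_jM_j=\xi(c^{-\alpha}-1)+f(1),\qquad x_j=\frac{M_j}{Ms_j},$$
$$\Lambda_n(\xi)=\sum_jM_j\log x_j=M\sum_js_j\varphi(x_j),\qquad S_\xi(y)=\sum_jy_j\log x_j.\tag{8}$$
Note that $f'(u)=pn+\alpha f(u)/u$ and $f(1)\le K/(1-\alpha)$. Let $R_\xi$ be the law under which the $y_j$ are independent Poisson variables with means $M_j$.

**Lemma 5.** *We have $x_j\le1/\alpha$ for all $j$, and the following hold.*

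(i) *$\log E_{R_\xi}e^{t(S_\xi-\Lambda_n(\xi))}\le Ct^2\Lambda_n(\xi)$ for $|t|\le1/2$.*

(ii) *$E_{R_\xi}e^{-tS_{\xi_0}}\le e^{t\xi_0}E_{R_{\xi_0}}e^{-tS_{\xi_0}}$ for $\xi\le\xi_0$ and $0\le t\le1/2$.*

(iii) *$\Lambda_n(\xi)\ge K^2/\big(C(K+\xi c^{-\alpha})\big)$.*

*Proof.* We have $\alpha u^{\alpha-1}P_u(j)=s_j\,j(1-u)^{j-1}$. So $M_j/s_j$ is the mean, under the Beta$(1,j)$ law, of the nondecreasing function
$$1_{\{u>c\}}\frac{\mu_\xi(u)}{\alpha u^{\alpha-1}}.$$
Hence $x_j\le x_1\le1/\alpha$.

The left side of (i) equals $M\sum s_jx_j(x_j^t-1-t\log x_j)$. On $(0,1/\alpha]$ we have $x(x^t-1-t\log x)\le Ct^2\varphi(x)$, which proves (i).

For (ii), write $M_j(\xi_0)-M_j(\xi)=(\xi_0-\xi)c^{-\alpha}\bar s_j$, where $0\le\bar s_j\le s_j$ and $\sum\bar s_j=1-c^\alpha$. With $x_j$ computed at $\xi_0$,
$$\sum\bar s_j(x_j^{-t}-1)\ge-t\sum\bar s_j(x_j-1)\ge-tc^\alpha.$$
Insert this in the formula $\log E_{R_\xi}e^{-tS_{\xi_0}}=\sum M_j(\xi)(x_j^{-t}-1)$.

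For (iii), direct integration gives
$$M_1-\alpha M=\alpha\xi(1-c^{1-\alpha})+\frac{(1-\alpha)pn(1-c^{2-\alpha})}{2-\alpha}\ge\frac{(1-\alpha)K}2.$$
By Pinsker's inequality $\Lambda_n\ge2(M_1-\alpha M)^2/M$. ∎

Consider the following *branching model* on $(c,1]$. It starts with one vertex of weight $1-\alpha$. A vertex of weight $w$ bears children at rate $w/u$, and the initial vertex also receives immigrant children at rate $pn$. Given the birth times of the children of the initial vertex, their subtree sizes are independent with laws $P_u$.

**Lemma 6.** *Assume (6) and $\Delta>n^{3/4}$. The total variation distance between the law of $Y$ under $P_1$ and the law of the root profile in the branching model tends to zero.*

*Proof.* The assumptions imply $p\sqrt n\to0$. Let $U_{\tau+1}<\dots<U_n$ be the order statistics of $\Delta$ independent uniform variables on $(c,1)$, independent of the tree. Give a vertex of the subtree $T$ of $\tau$ that arrives at step $t$ the birth time $U_t$.

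In the branching model, a tree $T$ with given birth times has density $\Pi_Tc^{1-\alpha}L^*$, where
$$L^*=e^{-K}\prod_{i=1}^k\Big(1+\frac{pnu_i}{w_i}\Big)$$
and $u_1<\dots<u_k$ are the birth times of the children of the root. Under $P_0$ its density is
$$\Pi_T\,\frac{(\tau-1+\alpha)_{\Delta-N+1}}{(\tau)_\Delta}\,\frac{\Delta!}{(\Delta-N+1)!\,(1-c)^{N-1}}=\Pi_Tc^{1-\alpha}\rho(N),$$
where
$$\rho(N)=c^{\alpha-1}\frac{\Gamma(\tau)}{\Gamma(\tau-1+\alpha)}\,\frac{\Gamma(n-N+\alpha)}{\Gamma(n-N+1)}\prod_{i=1}^{N-1}\Big(1+\frac{n-i\tau}{\Delta(n-i)}\Big).$$
On the event (7) we have $N/\Delta\le n\log^2n/(\tau\Delta)\to0$, and hence $\rho(N)\le1+o(1)$.

Add the discrete arrival steps to the branching model, using their $P_0$-conditional law given $T$ and its birth times. The density of $P_1$ relative to this extended model is $\rho(N)L/L^*$. It suffices to show that $\log(L/L^*)\le o_P(1)$ under $P_1$.

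We have $(1-p)^\Delta\le e^{-K}$. By concavity of the logarithm,
$$\log\frac{w+x}{w+x'}\le\frac x{w+x}\log\frac x{x'}.$$
Apply this with $w=w_i$, $x=p(t_i-1)/(1-p)$ and $x'=pnU_{t_i}$. Then $x/(w+x)$ is the conditional probability that step $t_i$ was forced. Therefore
$$E_1\log^+\frac L{L^*}\le p\sum_{t>\tau}E\log^+\frac{t}{(1-p)nU_t}.$$
Here $nU_t=\tau+\Delta B$, with $B$ distributed as Beta$(t-\tau,n+1-t)$. Its moments give $\|t-nU_t\|_2\le C\sqrt t$ and $\|1/(nU_t)\|_2\le C/t$. For the second bound use $nU_t\ge\tau$ if $t\le2\tau$, and $nU_t\ge\Delta B$ otherwise. The display is thus at most $p\sum_{t\le n}(2p+Ct^{-1/2})$, which tends to zero. ∎

From now on $\xi$ is a Gamma variable with shape $a$ and scale 1.

**Lemma 7.** *Assume (6) and $\Delta>n^{3/4}$. There are laws $Q_\xi$ on profiles such that the mixture $Q=EQ_\xi$ is within $o(1)$ in total variation of the law of $Y$ under $P_1$, and*
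$$\mathrm{KL}(Q_\xi\,\|\,R_\xi)=o(\log n)$$
*uniformly for $\xi$ in compact subsets of $(0,\infty)$.*

*Proof.* In the branching model split the children of the root into two independent counting processes $D^0$ and $D^1$, with intensities $\alpha(a+D^0)/u$ and $pn+\alpha D^1/u$. The first is a linear birth process in logarithmic time. It is therefore a mixed Poisson process, with intensity $\alpha\xi c^{-\alpha}u^{\alpha-1}$ given $\xi$ (see [12]).

Let $\omega=\log\log n$. Put $u_0=c$ if $c>1/2$, and $u_0=\max\big(c,\min(1,1/(pn\omega))\big)$ otherwise. Suppress the immigration before $u_0$. This changes the law by at most $1/\omega$. Let $Q_\xi$ be the resulting law of the profile given $\xi$.

If a point process has stochastic intensity $\lambda$, then its divergence from the Poisson process with intensity $\mu$ is at most $E\int\mu\,\varphi(\lambda/\mu)$. This follows from the likelihood ratio formula [19] and Jensen's inequality. Under both $Q_\xi$ and $R_\xi$ the subtree sizes are generated from the birth times by the kernel $P_u$. Using $\varphi(x)\le1-x$ for $x\le1$ before $u_0$, and $\varphi(x)\le(x-1)^2$ after, we obtain
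$$\mathrm{KL}(Q_\xi\|R_\xi)\le f(u_0)+\int_{u_0}^1\frac{E\big(D^1(u)-f(u)\big)^2}{u^2\mu_\xi(u)}\,du.\tag{9}$$
The first term is $O(1/\omega)$.

An immigrant at time $s$ accounts for a geometric number of points of $D^1(u)$, with mean $(u/s)^\alpha$. Hence
$$\operatorname{Var}D^1(u)\le2pn\int_{u_0}^u(u/s)^{2\alpha}ds.$$
If $c>1/2$, then $ED^1=f$, the variance is $O(K)$ and $\mu_\xi\ge pn$. So (9) is bounded.

If $c\le1/2$, then the variance is at most $Cpnu(u/u_0)^\alpha$. The bias vanishes unless $u_0>c$. In that case it is at most $Cpnu^\alpha u_0^{1-\alpha}$, and since $pnu_0\le1$ its square obeys the same bound as the variance. Furthermore $1/u_0\le pn\omega$ when $u_0<1$, and $\mu_\xi\ge(pn+c^{-\alpha})/C$, and $pn\le2K$. The integral in (9) is therefore at most
$$\frac{C\omega^\alpha K^{1+\alpha}}{K+c^{-\alpha}}\le C\omega^\alpha\min\big(K^\alpha,\,K^{\alpha-1}\log n\big)\le C(\omega\log n)^\alpha,$$
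because (6) implies $K^2\le C(K+c^{-\alpha})\log n$. ∎

We can now prove the main theorem.

**Theorem 1.** *Let $m=1$ and $\tau\ge n^\gamma$ for some $\gamma>0$, and let $\beta>0$ depend arbitrarily on $n$. For every $\varepsilon\in(0,1)$, both $\mathrm{TV}_n$ and $\mathrm{Loc}_n$ lie between*
$$P\big(\Lambda_n(\xi)>(1+\varepsilon)\log\tau\big)-o(1)\qquad\text{and}\qquad P\big(\Lambda_n(\xi)>(1-\varepsilon)\log\tau\big)+o(1),$$
*where $\Lambda_n$ is given by (8) and $\xi$ has the Gamma distribution with shape $1+\delta$ and scale 1.*

*Proof.* By passing to subsequences we may distinguish three cases.

*Case 1: $K/b_n\to\infty$.* All four quantities tend to 1, by Lemma 2 and Lemma 5(iii).

*Case 2: (6) holds and $\Delta\le n^{3/4}$.* Now $K=O(\log n)$. By (5), the probability that a non-forced step enters the subtree of $\tau$ is $O((1+K)\Delta/n)\to0$. So whp $Y$ consists of $k$ leaves, where $k$ is the number of forced steps and has the binomial$(\Delta,p)$ law.

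Whp $Y$ belongs to a fixed set of at most $\log^2n$ profiles, so the logarithm of its probability is $O_P(\log\log n)$. By (3), $\log\pi(Y)=k\log\alpha+O(\log(k+2))$. Thus
$$J=k\log(1/\alpha)-\log n+O_P(\log\log n).\tag{10}$$
On the other hand, $M=(1+o(1))K+o(1)$ and $M_1/M\ge c^{1-\alpha}\to1$. Dominated convergence in (8) gives $\Lambda_n(\xi)=K\log(1/\alpha)+o(\log n)$. Since $k=K+o_P(\log n)$ and $\log\tau\sim\log n$, the assertion follows from Proposition 1.

*Case 3: (6) holds and $\Delta>n^{3/4}$.* By Lemma 7 we may draw $(\xi,Y)$ from the model with conditional laws $Q_\xi$. In the definition of $J$ we may replace $P_1(Y=y)$ by $Q(y)$, at the cost of a term $o_P(1)$. We restrict to $\xi\in[1/H,H]$ and let $H\to\infty$ at the end. The standard entropy inequalities and Lemma 7 give two facts, uniformly in such $\xi$:

- events of $R_\xi$-probability at most $n^{-\eta}$, for fixed $\eta>0$, have $Q_\xi$-probability $o(1)$;
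- $\log\big(Q_\xi(Y)/R_\xi(Y)\big)\le o_P(\log n)$ under $Q_\xi$.

For the upper bound put $z=M+\xi=\xi c^{-\alpha}+f(1)$. Extend $\pi$ to a law of $(z,y)$ by letting $z$ be Gamma with shape $k+a$ given $y$. By Markov's inequality, $Q(Y)/\pi(Y)$ is at most $O_P(1)$ times the ratio of the joint densities of $(z,Y)$. By (3) this ratio equals
$$\frac{Q_\xi(Y)}{R_\xi(Y)}\;c^\alpha\Big(\frac\xi z\Big)^{a-1}\Big(\frac Mz\Big)^k\frac{e^{S_\xi(Y)}}{h(N)}.$$
Here $M\le z$ and $\xi c^{-\alpha}\le z\le Cc^{-\alpha}\log n$. By (7), whp $1/h(N)\le Cc^{\alpha-2}\log^4n$. As $\alpha a=1-\alpha$, the powers of $c$ multiply to $1/c$. Consequently
$$J\le S_\xi(Y)-\log\tau+o_P(\log n).$$
If $\Lambda_n(\xi)\le(1-\varepsilon)\log\tau$, then Lemma 5(i) gives $R_\xi\big(S_\xi>(1-\varepsilon/2)\log\tau\big)\le n^{-\eta}$ for some $\eta>0$. For such $\xi$ we thus have $J\le-r_n$ whp. Proposition 1 yields the upper bound.

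For the lower bound let $\xi_0$ be the largest $\xi\in[1/H,H]$ with $\Lambda_n(\xi)\ge(1+\varepsilon)\log\tau$. If there is none, there is nothing to prove. Let $\mathcal B$ consist of the profiles that satisfy (7) and
$$S_{\xi_0}(y)\ge(1+\varepsilon/2)\log\tau.$$
For $k$ independent sizes drawn from $(s_j)$, the mean of $e^{S_{\xi_0}}$ is $(\sum s_jx_j)^k=1$. Hence, by (3) and Markov's inequality,
$$n\pi(\mathcal B)\le Cn\,(c\log n)^{2-\alpha}\,(c^{-\alpha}\log^2n)^{a}\,\tau^{-1-\varepsilon/2}\le\tau^{-\varepsilon/2}(\log n)^C\to0.$$
By Lemma 5(i) and (ii) with small $t$, we have $R_\xi\big(S_{\xi_0}<(1+\varepsilon/2)\log\tau\big)\le n^{-\eta}$ for every $\xi\in[1/H,\xi_0]$. Therefore $P_1(Y\in\mathcal B)\ge P(1/H\le\xi\le\xi_0)-o(1)$, and (4) finishes the proof. ∎

## 6. Early, Midway and Late Anomalies

For midway and late anomalies the variable $\xi$ drops out. For $c_0\in(0,1)$ define
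$$g_j=\frac1{(1-\alpha)(1-c_0)}\int_{c_0}^1\big(1-\alpha c_0^{1-\alpha}u^{\alpha-1}\big)P_u(j)\,du,\qquad \mathcal I(c_0)=\sum_jg_j\log\frac{g_j}{s_j\sum_ig_i},$$
and put $\mathcal I(1)=\log(2+\delta)$. By Lemma 5(iii), $\mathcal I(c_0)>0$.

**Corollary 1.** *Let $m=1$ and $\tau/n\to c_0\in(0,1]$. Then $\mathrm{TV}_n$ and $\mathrm{Loc}_n$ tend to 1 if $\liminf K\mathcal I(c_0)/\log n>1$, and to 0 if $\limsup K\mathcal I(c_0)/\log n<1$.*

*Proof.* If $K$ is bounded, then so is $\Lambda_n(\xi)\le M\log(1/\alpha)$. If $K\to\infty$, then $M_j/K\to g_j$ and $M/K\to\sum g_j$, where $g=(1,0,0,\dots)$ when $c_0=1$. Since $x_j\le1/\alpha$, dominated convergence in (8) gives $\Lambda_n(\xi)/K\to\mathcal I(c_0)$. Apply Theorem 1. ∎

An early anomaly has many ordinary children, among which the extra ones are diluted. It is easier to find if it happened to attract few of them. Let
$$\chi^2=\sum_j\frac{(q_j-s_j)^2}{s_j}.$$

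**Corollary 2.** *Let $m=1$ and $\tau=n^{\gamma+o(1)}$ with $0<\gamma<1$. If $K^2/\big((n/\tau)^\alpha\log\tau\big)\to\lambda\in[0,\infty]$, then $\mathrm{TV}_n$ and $\mathrm{Loc}_n$ converge to*
$$P\Big(\xi<\frac{\chi^2\lambda}{2(1-\alpha)^2}\Big).$$

*Proof.* The case $\lambda=\infty$ is Lemma 2. Otherwise fix $\xi$ and put
$$\kappa=\frac{pn}{1-\alpha}=o(c^{-\alpha}),\qquad A=\xi c^{-\alpha}-\kappa c^{1-\alpha},\qquad z=A+\kappa .$$
Then $\mu_\xi(u)=A\alpha u^{\alpha-1}+\kappa$. Extending the integral that defines $M_j$ to $(0,1)$ gives $M_j^\circ=As_j+\kappa q_j\ge M_j$, with $\sum_j(M_j^\circ-M_j)=\xi$.

The ratios $q_j/s_j=j!/(\alpha(2-\alpha)_j)$ are bounded. So $M_j^\circ/(zs_j)=1+(\kappa/z)(q_j/s_j-1)$ tends to 1 uniformly in $j$, and
$$z\sum_js_j\varphi\Big(\frac{M_j^\circ}{zs_j}\Big)\sim\frac{\kappa^2\chi^2}{2z}.$$
By convexity, $|\varphi(x-x')-\varphi(x)|\le Cx'$ for $1/2\le x\le2$ and $0\le x'\le x$. Replacing $M_j^\circ$ by $M_j$ therefore changes the left side by $O(1)$. It turns it into $\Lambda_n(\xi)+z\varphi(1-\xi/z)=\Lambda_n(\xi)+O(1)$.

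Since $z\sim\xi c^{-\alpha}$ and $pn\sim K$, we find
$$\frac{\Lambda_n(\xi)}{\log\tau}\to\frac{\chi^2\lambda}{2(1-\alpha)^2\xi}.$$
Apply Theorem 1. ∎

For the Barabási–Albert tree, $\delta=0$, the boundary for a late anomaly is $K=\log_2n$. In this case $\xi$ is exponential and $\chi^2\approx0.168$, so the limit in Corollary 2 is $1-e^{-2\chi^2\lambda}$.

## 7. The Case of Fixed Strength

We return to general $m$ and keep $\beta$ fixed. For trees, Proposition 1 is precise enough to identify the critical window. For $m\ge2$ the anomaly is exposed by multiple edges. We write $\Phi$ for the standard normal distribution function.

**Theorem 2.** *Let $\beta>0$ be fixed and let $2\le\tau<n$ be arbitrary.*

(i) *If $m=1$ and*
$$n-\tau=\frac{\log n+\lambda_n\sqrt{\log n}}{p\log(2+\delta)},\qquad\lambda_n\to\lambda\in[-\infty,\infty],$$
*then $\mathrm{TV}_n$ and $\mathrm{Loc}_n$ converge to $\Phi\big(\lambda/\sqrt{(1-p)\log(2+\delta)}\big)$.*

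(ii) *If $m\ge2$, then $\mathrm{TV}_n\to1$ if and only if $n-\tau\to\infty$.*

*Proof.* (i) If $\Delta/\log n\to\infty$, then $K/b_n\to\infty$ and Lemma 2 applies. If $\Delta=O(\log n)$, then (10) holds with a binomial$(\Delta,p)$ variable $k$. Since $r_n=o(\sqrt{\log n})$, the assertion follows from Proposition 1 and the central limit theorem.

(ii) Each edge after time $\tau$ is forced, independently, with a probability between
$$p_-=\frac{\beta}{3m+\delta+\beta}\qquad\text{and}\qquad p_+=\frac{\beta}{2m+\delta+\beta}.$$
As observed in [15], this gives $\mathrm{TV}_n\le1-(1-p_+)^{m\Delta}$, even if the history is observed. Hence $\Delta\to\infty$ is necessary.

Suppose that $\Delta\to\infty$, and put $r=p_-^2\Delta/2$. Reject $P_0$ if some vertex of degree at most $m(\Delta+1)$ is joined to at least $r$ other vertices by multiple edges. Under $P_1$ the vertex $\tau$ has this property whp.

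Under $P_0$ let $t_1=\lceil H\Delta\rceil$, for a large constant $H$. The maximal degree at time $t$ is $o_P(t)$ (see [9, Chapter 8]). So whp all degrees are at most $r/4$ at time $\min(t_1,n)$. A vertex $v$ with the above property must then receive multiple edges from at least $r/2$ vertices $t>\max(v,t_1)$.

As long as the degree of $v$ is at most $m(\Delta+1)$, vertex $t$ sends it a multiple edge with conditional probability at most $C\Delta^2/t^2$. These bounds sum to at most $C\Delta^2/\max(v,t_1)$. The probability of $r/2$ such events is therefore at most
$$\Big(\frac{C'\Delta}{\max(v,t_1)}\Big)^{r/2},$$
where $C'$ does not depend on $H$. For $H=2C'$ the sum over $v$ is $O(\Delta\,2^{-r/2})$, which tends to zero. ∎
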